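\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}

\title[Fano manifolds of small volume]
{Stability of Fano manifolds with small anticanonical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

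\begin{document}

\begin{abstract}
Aubin conjectured that a Fano manifold whose anticanonical volume is below an explicit bound admits a K\"ahler-Einstein metric, and Fujita gave counterexamples. We prove two corrected statements for Fano $n$-folds $X$. First, if $\vol_X(-K_X)\leq(n+1)\epsilon^{n-1}$, where $\epsilon$ is the infimum of the Seshadri constants of $-K_X$ at points, then $X$ is $K$-stable or $X\simeq\pr^n$. In particular, $X$ admits a K\"ahler-Einstein metric if $|-K_X|$ is base point free and $\vol_X(-K_X)\leq n+1$. Second, if $\vol_X(-K_X)\leq n^2/4$, then $X$ is slope semistable along every closed subscheme, and it is slope stable unless it is a product with $\pr^1$. The quadratic order of this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n\geq 2$. If $X$ is $K$-stable, then it admits a K\"ahler-Einstein metric \cite{CDS,Tian}. Most proofs of $K$-stability use the equations of $X$; see \cite{CDG,LX} for recent results on hypersurfaces and complete intersections. Aubin \cite{Aub} proposed a purely numerical condition: a K\"ahler-Einstein metric should exist whenever $\vol_X(-K_X)<\bigl((n+1)^2/2n\bigr)^n$. Fujita \cite{F15} disproved this for $n\geq 5$. His examples have volume $2(3^n-1)$, and they are not slope semistable in the sense of Ross and Thomas \cite{RT}. In this article, we ask how much of Aubin's principle, that small volume forces stability, remains true.

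First, we give a numerical criterion for $K$-stability. Let $\epsilon(X)$ be the infimum over $x\in X$ of the Seshadri constants $\epsilon(-K_X;x)$.

\begin{thm}[=Theorem \ref{Kmain}]\label{Kintro}
If $\vol_X(-K_X)\leq(n+1)\,\epsilon(X)^{n-1}$, then either $X$ is $K$-stable or $X\simeq\pr^n$. In both cases $X$ admits a K\"ahler-Einstein metric.
\end{thm}

\begin{corollary}[see Corollary \ref{free}]\label{freeintro}
If $|-K_X|$ is base point free and $\vol_X(-K_X)\leq n+1$, then $X$ is $K$-stable.
\end{corollary}

Equality holds in Theorem \ref{Kintro} for $\pr^n$, and the bound in Corollary \ref{freeintro} cannot be raised to $4n$. The closest earlier results are due to Abban and Zhuang. In \cite{AZ22} they proved $K$-semistability when $-K_X\sim rH$ and $r\vol_X(H)\leq n+1$, provided that every point is a smooth point of an integral curve cut out by members of $|H|$. In \cite{AZ23} they bounded the stability threshold in terms of Seshadri constants on surfaces. Our estimate (Proposition \ref{delta}) extends their bound for surfaces to every ample divisor in every dimension, with no hypothesis on its linear system.

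Next, we assume nothing except a bound on the volume. For slope stability we find the correct order of magnitude.

\begin{thm}[=Theorem \ref{slopemain}]\label{slopeintro}
Assume that $\vol_X(-K_X)\leq n^2/4$.
\begin{enumerate}[$(1)$]
\item $X$ is slope semistable along every closed subscheme.
\item $X$ is slope stable along every closed subscheme if and only if $X$ is not of the form $\pr^1\times W$.
\end{enumerate}
\end{thm}

\begin{corollary}[=Corollary \ref{minimal}]
\begin{enumerate}[$(1)$]
\item The least volume of a Fano $n$-fold which is not slope semistable is greater than $n^2/4$ and at most $8n(n-1)$.
\item For $n\geq 16$, the least volume of a Fano $n$-fold which is not slope stable is $2n$ if $n$ is odd, and $4n$ if $n$ is even.
\end{enumerate}
\end{corollary}

Slope stability of Fano manifolds was studied along smooth curves in \cite{HKLP,F11}, and along divisors and smooth subvarieties in \cite{F15}. For arbitrary subschemes, see \cite{PR} for surfaces and \cite{OS} for a criterion in terms of Seshadri constants. The subschemes in Theorem \ref{slopeintro} may be singular, reducible and non-reduced. The proof rests on integrality. A destabilizing subscheme yields a log-concave sequence of $n$ integers, and in general no positive value can occur in it three times.

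These results do not give a condition on the volume alone for the existence of a K\"ahler-Einstein metric. Slope stability is weaker than $K$-stability, and we do not know whether base point freeness can be dropped from Corollary \ref{freeintro}. We also do not claim that the constant $1/4$ is optimal.

\bigskip

\noindent\textbf{Notation and terminology.}
We work over $\C$, and $n\geq 2$ throughout. A \emph{Fano $n$-fold} is a smooth projective variety of dimension $n$ with ample anticanonical divisor. For a nef divisor $L$ on an $n$-dimensional projective variety $X$, we set $\vol_X(L):=(L^n)$. The \emph{volume} of a Fano manifold $X$ is $\vol_X(-K_X)$. Closed subschemes of $X$ are nonempty and different from $X$. The surface $\F_1$ is the blowing up of $\pr^2$ at a point, and $e\subset\F_1$ is the exceptional curve. For Seshadri constants and the Khovanskii-Teissier inequalities, see \cite[Chapter 5 and \S1.6]{Laz}.

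\section{Stabilities of Fano manifolds}

We collect the definitions and the known results that we use.

\begin{definition}[see \cite{BJ}]
Let $L$ be an ample Cartier divisor on a smooth projective variety $X$, and let $F$ be a prime divisor over $X$ with log discrepancy $A(F)$. Choose a basis $s_1,\dots,s_{N_m}$ of $H^0(X,mL)$ compatible with the filtration by $\ord_F$. We set
\[
S_L(F):=\lim_{m\to\infty}\frac{1}{mN_m}\sum_{j=1}^{N_m}\ord_F(s_j),\qquad
T_L(F):=\sup_{m,j}\frac{\ord_F(s_j)}{m}.
\]
The \emph{stability threshold} and the \emph{alpha invariant} of $L$ are
\[
\delta(L):=\inf_F\frac{A(F)}{S_L(F)},\qquad \alpha(L):=\inf_F\frac{A(F)}{T_L(F)}.
\]
\end{definition}

\begin{thm}\label{known}
Let $X$ be a Fano $n$-fold.
\begin{enumerate}[$(1)$]
\item {\rm(\cite{F19,Li})} If $A(F)>S_{-K_X}(F)$ $($resp.\ $\geq)$ for every prime divisor $F$ over $X$, then $X$ is $K$-stable $($resp.\ $K$-semistable$)$.
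\item {\rm(\cite{CDS,Tian})} If $X$ is $K$-stable, then it admits a K\"ahler-Einstein metric.
\item {\rm(\cite{F18})} If $X$ is $K$-semistable of volume $(n+1)^n$, then $X\simeq\pr^n$.
\item {\rm(\cite{FO,Jiang})} If $X$ is $K$-semistable, then $\alpha(-K_X)\geq 1/(n+1)$, with equality only if $X\simeq\pr^n$.
\end{enumerate}
\end{thm}

\begin{definition}[\cite{RT}]\label{slopedef}
Let $X$ be a Fano $n$-fold and let $Z\subset X$ be a closed subscheme. Let $\hat X$ be the blowing up of $X$ along $Z$, let $\sO(-\hat E)=\sI_Z\cdot\sO_{\hat X}$, and let $\hat L$ be the pullback of $-K_X$. Let $\epsilon(Z)$ be the largest $c$ such that $\hat L-c\hat E$ is nef. Then $\hat L-x\hat E$ is ample for $0<x<\epsilon(Z)$. Write
\[
\chi\bigl(\hat X,k(\hat L-x\hat E)\bigr)=h_0(x)k^n+h_1(x)k^{n-1}+\cdots,
\]
and for $0<c\leq\epsilon(Z)$ set
\[
\mu_c(Z):=\frac{\int_0^c\bigl(h_1(x)+h_0'(x)/2\bigr)dx}{\int_0^ch_0(x)\,dx}.
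\]
We say that $X$ is \emph{slope semistable along $Z$} if $\mu_c(Z)\leq n/2$ for all $c\in(0,\epsilon(Z)]$. It is \emph{slope stable along $Z$} if the inequality is strict for $c<\epsilon(Z)$, and also for $c=\epsilon(Z)$ when $\epsilon(Z)$ is rational and the global sections of $\sO_X(-kK_X)\otimes\sI_Z^{k\epsilon(Z)}$ generate $k(\hat L-\epsilon(Z)\hat E)$ for large divisible $k$. If no $Z$ is mentioned, the condition is required for all $Z$.
\end{definition}

\section{$K$-stability and Seshadri constants}

\begin{notation}\label{okounkov}
Let $X$ be a smooth projective $n$-fold, $L$ an ample Cartier divisor and $x\in X$ a closed point. Fix local coordinates $z_1,\dots,z_n$ at $x$ and a local trivialization of $L$. For $\gamma\in\Z_{\geq0}^n$, put $|\gamma|:=\sum\gamma_i$. Order the exponents $\gamma$ lexicographically by the vectors $(|\gamma|,\gamma_1,\dots,\gamma_{n-1})$. For $0\neq f\in\sO_{X,x}$, let $\nu(f)=(\nu_1(f),\dots,\nu_n(f))$ be the least exponent in the Taylor series of $f$. Let $\Delta\subset\R_{\geq0}^n$ be the closed convex hull of the points $\nu(s)/m$ with $m\geq1$ and $0\neq s\in H^0(X,mL)$.

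Up to a unimodular transformation, $\Delta$ is the Okounkov body of a linear flag in the exceptional divisor of the blowing up of $x$. Hence $\Delta$ is a convex body of volume $\vol_X(L)/n!$, and the sets $\frac1m\nu(H^0(X,mL)\setminus\{0\})$ become equidistributed in $\Delta$; see \cite{LM} and \cite[\S2]{BJ}.
\end{notation}

\subsection{Two lemmas}

The first lemma compares an arbitrary divisorial valuation with $\nu$. It uses degeneration to a monomial, as in \cite{dFEM}.

\begin{lemma}\label{weights}
Let $F$ be a prime divisor over $X$ whose center contains $x$. Then there is $w\in\R_{\geq0}^n$ with $\sum w_i=A(F)$ such that
\[
\ord_F(f)\leq\langle w,\nu(f)\rangle\quad\text{for all }0\neq f\in\sO_{X,x}.
\]
\end{lemma}

\begin{proof}
Let $f$ be a nonzero nonunit and $\gamma:=\nu(f)$. For small rational $\eta>0$, the monomial $z^\gamma$ is the unique monomial of $f$ of least weight with respect to $(1+\eta,1+\eta^2,\dots,1+\eta^{n-1},1)$. Let $\omega$ be an integral positive multiple of this vector. The functions
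\[
t^{-\langle\omega,\gamma\rangle}f(t^{\omega_1}z_1,\dots,t^{\omega_n}z_n)
\]
form a holomorphic family whose member at $t=0$ is a nonzero multiple of $z^\gamma$. By the semicontinuity of log canonical thresholds \cite{DK}, we get $\lct_x(f)\geq\lct_0(z^\gamma)=1/\max_i\gamma_i$. Therefore
\begin{equation}\label{maxineq}
\ord_F(f)\leq A(F)\max_i\nu_i(f).
\end{equation}

Let $K$ be the closure of the set of points $\nu(f)/\ord_F(f)$ with $\ord_F(f)>0$. Both $\nu$ and $\ord_F$ are additive on products, so $K$ is convex. By \eqref{maxineq}, $K$ does not meet the open convex set
\[
U:=\{y\in\R^n\mid y_i<1/A(F)\text{ for all }i\}.
\]
Take $w\neq0$ with $\sup_U\langle w,\cdot\rangle\leq\inf_K\langle w,\cdot\rangle$. The supremum is finite, so all $w_i\geq0$. After scaling we have $\sum w_i=A(F)$, and then the supremum equals $1$. This gives the assertion when $\ord_F(f)>0$, and the remaining case is trivial.
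\end{proof}

The second lemma is a form of the classical comparison of a convex body with a cone. We write $e_1,\dots,e_n$ for the standard basis of $\R^n$.

\begin{lemma}\label{cone}
Let $\Delta\subset\R_{\geq0}^n$ be a convex body of volume $V/n!$ which contains $0,\epsilon e_1,\dots,\epsilon e_n$ for some $\epsilon>0$. Let $(\bar y_1,\dots,\bar y_n)$ be its barycenter and set $\lambda:=V/\epsilon^{n-1}$. Then $\bar y_i\leq\lambda/(n+1)$ for each $i$. If equality holds for $i$, then $\Delta$ is the simplex with vertices $0$, $\lambda e_i$ and $\epsilon e_j$ $(j\neq i)$.
\end{lemma}

\begin{proof}
Let $g(t)$ be the $(n-1)$-dimensional volume of $\Delta\cap\{y_i=t\}$, and let $[0,T]$ be the range of $y_i$ on $\Delta$. For $t\geq0$ set
\[
\hat g(t):=\frac{\epsilon^{n-1}}{(n-1)!}\max\{1-t/\lambda,0\}^{n-1}.
\]
Then $g(0)\geq\hat g(0)$ and $\int g=\int\hat g$. By the Brunn-Minkowski inequality, $g^{1/(n-1)}$ is concave on $[0,T]$.

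If $T\geq\lambda$, then concavity gives $g\geq\hat g$, so $g=\hat g$ and $T=\lambda$. If $T<\lambda$, then there is $t_0\in[0,T]$ such that $g\geq\hat g$ on $[0,t_0]$ and $g<\hat g$ on $(t_0,\lambda)$. In that case
\[
\int t(g-\hat g)\,dt=\int(t-t_0)(g-\hat g)\,dt<0.
\]
The mean of $\hat g$ is $\lambda/(n+1)$. Hence $\bar y_i\leq\lambda/(n+1)$, and equality forces $T=\lambda$.

In the case of equality, take $P\in\Delta$ with $P_i=\lambda$. The simplex with vertices $0$, $P$ and $\epsilon e_j$ $(j\neq i)$ lies in $\Delta$ and has the same volume, so it equals $\Delta$. Since it contains $\epsilon e_i$ and $P\in\R^n_{\geq0}$, we have $P=\lambda e_i$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{delta}
Let $L$ be an ample Cartier divisor on a smooth projective $n$-fold $X$, and set $\epsilon:=\inf_{x\in X}\epsilon(L;x)$. Then
\[
\delta(L)\geq\frac{(n+1)\,\epsilon^{n-1}}{\vol_X(L)}.
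\]
\end{proposition}

\begin{proof}
Let $F$ be a prime divisor over $X$, and use Notation \ref{okounkov} at a closed point $x$ of its center. If $mL$ separates $k$-jets at $x$, then every $\gamma$ with $|\gamma|\leq k$ equals $\nu(s)$ for some $s\in H^0(X,mL)$. By the description of Seshadri constants through jets \cite[Theorem 5.1.17]{Laz}, $\Delta$ contains $0,\epsilon e_1,\dots,\epsilon e_n$ (cf.\ \cite{KL}).

Any two filtrations of a finite-dimensional vector space admit a common compatible basis. Choose a basis $s_1,\dots,s_{N_m}$ of $H^0(X,mL)$ compatible with both $\ord_F$ and $\nu$. Then each value of $\nu$ on $H^0(X,mL)\setminus\{0\}$ occurs exactly once among the $\nu(s_j)$. With $w$ as in Lemma \ref{weights}, we have
\[
\frac{\ord_F(s_j)}{m}\leq\min\Bigl\{T_L(F),\Bigl\langle w,\frac{\nu(s_j)}{m}\Bigr\rangle\Bigr\}.
\]
We average over $j$, let $m\to\infty$, and apply Lemma \ref{cone}. This gives
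\begin{equation}\label{chain}
S_L(F)\leq\frac{1}{\vol(\Delta)}\int_\Delta\min\{T_L(F),\langle w,y\rangle\}\,dy
\leq\sum_iw_i\bar y_i\leq\frac{A(F)\vol_X(L)}{(n+1)\,\epsilon^{n-1}},
\end{equation}
as required.
\end{proof}

\begin{thm}\label{Kmain}
Let $X$ be a Fano $n$-fold with $\vol_X(-K_X)\leq(n+1)\,\epsilon(X)^{n-1}$. Then either $X$ is $K$-stable or $X\simeq\pr^n$. In both cases $X$ admits a K\"ahler-Einstein metric.
\end{thm}

\begin{proof}
Set $L:=-K_X$ and $\epsilon:=\epsilon(X)$. By Proposition \ref{delta}, we have $A(F)\geq S_L(F)$ for every $F$, so $X$ is $K$-semistable. Assume that $X$ is not $K$-stable. Then $A(F)=S_L(F)$ for some $F$. Hence all the inequalities in \eqref{chain} are equalities, and $\lambda=\vol_X(L)/\epsilon^{n-1}$ equals $n+1$. Note that $\lambda\geq\epsilon$, since $\vol_X(L)\geq\epsilon^n$.

If $\lambda=\epsilon$, then $\vol_X(L)=(n+1)^n$, and $X\simeq\pr^n$ by Theorem \ref{known} (3).

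Suppose that $\lambda>\epsilon$, and choose $i$ with $w_i>0$. Then $\bar y_i=\lambda/(n+1)$, so $\Delta$ is the simplex of Lemma \ref{cone}. For $j\neq i$ we get $\bar y_j=\epsilon/(n+1)<\lambda/(n+1)$, which forces $w_j=0$. Thus $\langle w,y\rangle=A(F)y_i$, whose maximum on $\Delta$ is $(n+1)A(F)$. Equality in the middle of \eqref{chain} gives $T_L(F)\geq(n+1)A(F)$, so $\alpha(L)\leq1/(n+1)$. Again $X\simeq\pr^n$, by Theorem \ref{known} (4).

The last assertion follows from Theorem \ref{known} (2) and the existence of the Fubini-Study metric.
\end{proof}

\begin{corollary}\label{free}
Let $X\not\simeq\pr^n$ be a Fano $n$-fold with $-K_X\sim rH$, where $|H|$ is base point free. If $r\vol_X(H)\leq n+1$, then $X$ is $K$-stable.
\end{corollary}

\begin{proof}
An ample base point free divisor has Seshadri constant at least $1$ at every point \cite[Example 5.1.18]{Laz}. Hence $\epsilon(X)\geq r$, and Theorem \ref{Kmain} applies.
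\end{proof}

Corollary \ref{freeintro} is the case $r=1$, since $\pr^n$ has volume $(n+1)^n>n+1$.

\section{Slope stability along arbitrary closed subschemes}

\begin{notation}\label{nttn}
Let $X$ be a Fano $n$-fold of volume $V$, let $Z\subset X$ be a closed subscheme, and fix $c\in(0,\epsilon(Z)]$. Let $\sigma\colon Y\to X$ be the normalization of the blowing up along $Z$. We set $\sO_Y(-E):=\sI_Z\cdot\sO_Y$, $L:=\sigma^*(-K_X)$ and $M:=L-cE$.

For a prime component $F$ of $E$, let $b_F$ be its multiplicity in $E$ and let $l_F$ be the codimension of $\sigma(F)$. Since $X$ is smooth, we have $A(F)\geq l_F$. We define
\begin{align*}
p_F(x)&:=\bigl(F\cdot(L-xE)^{n-1}\bigr),&
r_F&:=1+\frac{A(F)-1}{b_F},\\
m_F&:=nb_F\int_0^cp_F(x)\,dx,&
\tau_F&:=\frac{\int_0^cxp_F(x)\,dx}{\int_0^cp_F(x)\,dx}.
\end{align*}
On $(0,c)$ the function $p_F$ is positive, and it is log-concave by the Khovanskii-Teissier inequalities. In particular, $0<\tau_F<c$. Moreover,
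\begin{equation}\label{mass}
0<m_F\leq\sum_{F'}m_{F'}=V-(M^n)\leq V.
\end{equation}

We call $F$ \emph{flat} if $E|_F$ is numerically trivial. In that case $L|_F$ is ample, so $\sigma|_F$ is finite and $l_F=1$. Also $r_F=1$ and $\tau_F=c/2$.
\end{notation}

\subsection{A formula for the slope}

The following is the computation of \cite[\S3]{F15}, carried out on $Y$; compare \cite{RT,OS}.

\begin{proposition}\label{formula}
We have
\[
2\cdot n!\,\Bigl(\frac n2-\mu_c(Z)\Bigr)\int_0^ch_0(x)\,dx\ \geq\ \sum_Fm_F(r_F-\tau_F),
\]
with equality if $\hat X$ is normal.
\end{proposition}

\begin{proof}
We have $h_0(x)=((L-xE)^n)/n!$. Let $\pi\colon Y\to\hat X$ be the normalization. The sheaf $\pi_*\sO_Y/\sO_{\hat X}$ is supported in dimension at most $n-1$, and $\hat L-x\hat E$ is ample for $0<x<c$. Hence the asymptotic Riemann-Roch formula on the normal variety $Y$ gives
\[
h_1(x)\leq\frac{\bigl(-K_Y\cdot(L-xE)^{n-1}\bigr)}{2\cdot(n-1)!},
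\]
with equality if $\pi$ is an isomorphism. So the left-hand side in the statement is at least
\[
n\int_0^c\Bigl(\bigl(K_Y+L+(1-x)E\bigr)\cdot(L-xE)^{n-1}\Bigr)dx.
\]
Finally, $K_Y+L+(1-x)E=\sum_Fb_F(r_F-x)F$.
\end{proof}

It therefore suffices to study the components with $\tau_F\geq r_F$. If such a component exists, then $c>1$, so the \emph{integral} divisor $L-E$ is ample.

\subsection{Integrality}\label{integrality}

In this subsection we assume $c>1$. We fix a component $F$ and drop it from the subscripts. For $0\leq k\leq n-1$, set
\[
a_k:=\bigl(F\cdot L^{n-1-k}\cdot(L-E)^k\bigr),\qquad
u_k:=\bigl(F\cdot L^{n-1-k}\cdot M^k\bigr).
\]
Since $\dim\sigma(F)=n-l$ and $L-E$ is ample, $a_k=0$ for $k<l-1$ and $a_k$ is a positive integer for $k\geq l-1$. Expanding the powers also gives $u_{l-1}=c^{l-1}a_{l-1}$.

Both sequences are log-concave by the Khovanskii-Teissier inequalities. Approximating $L$ and $M$ by ample classes exhibits $(u_k)$ as a limit of positive log-concave sequences. Hence
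\begin{equation}\label{unimodal}
u_j\geq\min\{u_i,u_k\}\quad\text{for }i<j<k.
\end{equation}
Integrating the binomial expansion of $p$ on $[0,1]$ and on $[0,c]$, we obtain
\begin{equation}\label{sums}
n\int_0^1p(x)\,dx=\sum_ka_k,\qquad m=bc\sum_ku_k\geq bc^l.
\end{equation}
In particular, $V\geq m>\sum a_k$. Put $t:=1/c\in(0,1)$. Since $L-E=(1-t)L+tM$, we have
\begin{equation}\label{binomial}
a_k=\sum_{j=0}^k\binom kjt^j(1-t)^{k-j}u_j.
\end{equation}

\begin{lemma}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\sum a_k\geq\lfloor(n-l+2)^2/4\rfloor$.
\item $n\geq3$, $l=1$, $u_0=u_1=u_2$, and the sequence $(u_k)$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no value occurs more than twice among the $n-l+1$ positive integers $a_{l-1},\dots,a_{n-1}$. Then their sum is at least the sum of the first $n-l+1$ terms of $1,1,2,2,3,3,\dots$, which gives (a).

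Otherwise, log-concavity gives $a_{k-1}=a_k=a_{k+1}=P>0$ for some $k\geq1$. Set $v_j:=(t/(1-t))^j(u_j-P)$. By \eqref{binomial}, we have $\sum_j\binom ijv_j=0$ for $i=k-1,k,k+1$. For $0\leq j\leq k+1$,
\[
\binom kj=\binom{k+1}{j}\frac{k+1-j}{k+1},\qquad
\binom{k-1}{j}=\binom{k+1}{j}\frac{(k+1-j)(k-j)}{(k+1)k}.
\]
Therefore
\[
\sum_{j=0}^{k+1}\binom{k+1}{j}Q(j)\,v_j=0
\]
for every real polynomial $Q$ of degree at most $2$.

By \eqref{unimodal}, the indices $j$ with $v_j>0$ form an interval, possibly empty. Choose $Q$ to be positive at these indices and negative at all other integers. Then every summand is nonnegative, so $v_0=\dots=v_{k+1}=0$. Thus $u_0=u_1=u_2=P>0$, and in particular $l=1$. Log-concavity and \eqref{unimodal} show that $(u_k)$ is nonincreasing.
\end{proof}

\begin{proposition}\label{lowcodim}
Assume that $F$ is not flat and $l\leq2$. If $c\geq2$ or $\tau\geq1$, then $V>n^2/4$.
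\end{proposition}

\begin{proof}
In case (a) of Lemma \ref{dichotomy}, we have $V>\lfloor n^2/4\rfloor$. Since $V$ is an integer, $V>n^2/4$.

In case (b), the function $p$ is nonincreasing on $[0,c]$, because its Bernstein coefficients $u_k$ are. So $\tau\leq c/2$, and $c\geq2$ under either hypothesis. Let $s$ be the largest index with $u_0=\dots=u_s$, and call this value $P$. By \eqref{binomial}, $a_0=\dots=a_s=P$.

If $s=n-1$, then
\begin{align*}
\bigl(F\cdot E\cdot(L-E)^{n-2}\bigr)&=a_{n-2}-a_{n-1}=0,\\
\bigl(F\cdot E^2\cdot(L-E)^{n-3}\bigr)&=a_{n-3}-2a_{n-2}+a_{n-1}=0.
\end{align*}
Since $L-E$ is ample, the Hodge index theorem \cite[Theorem 9.6.3]{Kle} shows that $F$ is flat. This is excluded, so $s<n-1$.

By \eqref{binomial}, the integer $P-a_{s+1}=t^{s+1}(P-u_{s+1})$ is positive. Hence $P\geq c^{s+1}\geq2^{s+1}$. By log-concavity, $a_s>a_{s+1}>\dots>a_{n-1}\geq1$. Thus
\[
V>(s+1)2^{s+1}+\frac{(n-1-s)(n-s)}{2}
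>\frac{(s+1)^2+(n-1-s)^2}{2}\geq\frac{n^2}{4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{highcodim}
If $l\geq3$ and $\tau\geq r$, then $V>n^2/4$.
\end{proposition}

\begin{proof}
We have $c>r\geq1+(l-1)/b$. By \eqref{sums} and Bernoulli's inequality,
\[
V\geq bc^l>l(l-1).
\]
This settles the case $l\geq n/2+1$.

Now let $l<n/2+1$. We use a standard estimate for log-concave distributions (cf.\ \cite{BP}). The function
\[
G(x):=\frac{\int_x^cp}{\int_0^cp}
\]
is log-concave on $[0,c)$ by Pr\'ekopa's theorem, and $G(0)=1$. Jensen's inequality for the probability density $-G'$ gives $\log G(\tau)\geq\int_0^1\log y\,dy=-1$. Since $\tau\geq1$, concavity gives $\log G(1)\geq-1/\tau$. Hence $1-G(1)<1/\tau$. By \eqref{sums},
\[
V\geq m>b\tau\sum a_k\geq(A(F)+b-1)\sum a_k\geq l\sum a_k.
\]
Case (a) of Lemma \ref{dichotomy} holds, so $4V>l(n-l+1)(n-l+3)$. For $l=3$ the right-hand side is $3n(n-2)\geq n^2$. For $l\geq4$ it is at least $4(n/2)^2=n^2$.
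\end{proof}

\subsection{Flat components}

\begin{thm}\label{slopemain}
Let $X$ be a Fano $n$-fold with $\vol_X(-K_X)\leq n^2/4$.
\begin{enumerate}[$(1)$]
\item $X$ is slope semistable along every closed subscheme.
\item $X$ is slope stable along every closed subscheme if and only if $X$ is not of the form $\pr^1\times W$.
\end{enumerate}
\end{thm}

\begin{proof}
Use Notation \ref{nttn}, and suppose that some component $F_0$ satisfies $\tau_{F_0}\geq r_{F_0}$. We show that $\tau_{F_0}=r_{F_0}$ and that $X$ is a product with $\pr^1$.

By Propositions \ref{lowcodim} and \ref{highcodim}, $F_0$ is flat. Hence $c=2\tau_{F_0}\geq2$. Applying Proposition \ref{lowcodim} again, we see that every component $F$ is either flat or has $l_F\geq3$.

\smallskip
\noindent\emph{Step 1. Reduction to a divisor on $X$.}
Write $\sI_Z=\sO_X(-D)\cdot\sJ$, where $D$ is an effective divisor and the zero set $B$ of $\sJ$ has codimension at least $2$. Then $D\neq0$, and $E=\sigma^*D+E'$ for an effective Cartier divisor $E'$ with support $\sigma^{-1}(B)$. The components of $E'$ are not flat, so $\dim B\leq n-3$.

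Let $F$ be the strict transform of a component of $D$. It is flat, so $\sigma|_F$ is finite. If $E'$ met $F$, then $\sigma(E'\cap F)\subset B$ would have dimension $n-2$, which is impossible. Hence $B\cap\Supp D=\emptyset$, and $\sigma$ is an isomorphism over a neighborhood of $D$. It follows that $(D\cdot C)=0$ for every curve $C\subset\Supp D$. Thus $D$ is nef and $(D^2\cdot(-K_X)^{n-2})=0$.

The divisor $L-c\sigma^*D=M+cE'$ is nonnegative on curves not contained in $E'$, and it agrees with $L$ on curves in $E'$. So $-K_X-cD$ is nef.

\smallskip
\noindent\emph{Step 2. The product structure.}
By the base point free theorem, a multiple of $D$ defines a morphism $f$ with connected fibers from $X$ onto a smooth curve. This curve is $\pr^1$, since $H^1(X,\sO_X)=0$. A general fiber $\Phi$ of $f$ is Fano, hence rationally connected, so $f$ has a section by \cite{GHS}. Intersecting with the section shows that $D\equiv d\,\Phi$ for a positive integer $d$.

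Take an extremal ray $R$ of $X$ with $(D\cdot R)>0$, and let $g\colon X\to W$ be its contraction. The morphism $f$ is finite on each fiber of $g$, so these fibers have dimension at most $1$. By \cite[Theorem 1.2]{Wis}, $W$ is smooth, and $g$ is either a conic bundle or the blowing up along a smooth subvariety of codimension $2$. Every curve $C$ with $[C]\in R$ satisfies
\[
(-K_X\cdot C)\geq c\,(D\cdot C)=cd\,(\Phi\cdot C)\geq2.
\]
Hence $g$ is a conic bundle with only smooth fibers. Taking $C$ to be a fiber, we get $c=2$ and $(\Phi\cdot C)=1$. So $(f,g)\colon X\to\pr^1\times W$ is a bijective morphism of smooth varieties, hence an isomorphism. Moreover, $\tau_{F_0}=c/2=1=r_{F_0}$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
For all $Z$, $c$ and $F$ we have shown that $\tau_F\leq r_F$, and that the inequality is strict unless $X$ is a product with $\pr^1$. Proposition \ref{formula} now gives (1) and the ``if'' part of (2).

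Conversely, let $X=\pr^1\times W$ and $Z=\{0\}\times W$. Then $\epsilon(Z)=2$, the divisor $-K_X-2Z$ is semiample, and $Z$ is flat. So $\mu_2(Z)=n/2$ by Proposition \ref{formula}, and $X$ is not slope stable along $Z$.
\end{proof}

\section{Examples and applications}

\subsection{Fano manifolds of least volume}

For $k\geq1$, let $W'_k$ be a double cover of $\pr^k$ branched along a smooth divisor of degree $2k$. It is a Fano $k$-fold of volume $2$ whose anticanonical system is base point free.

For even $k\geq2$, let $W_k$ be a general hypersurface of degree $2k+2$ in $\pr(1^k,2,k+1)$. It avoids the two singular points of the ambient space, and it is a Fano $k$-fold of volume $1$. For odd $k$ set $W_k:=W'_k$, and let $W_0$ be a point.

On any smooth projective $k$-fold $W$, the Riemann-Roch formula shows that $\bigl((K_W+(k-1)H)\cdot H^{k-1}\bigr)$ is even for every Cartier divisor $H$. Taking $H=-K_W$, we see that a Fano manifold of odd dimension has even volume. So $W_k$ has the least volume among Fano $k$-folds.

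\subsection{Sharpness}

\begin{corollary}\label{minimal}
\begin{enumerate}[$(1)$]
\item The least volume of a Fano $n$-fold which is not slope semistable is greater than $n^2/4$ and at most $8n(n-1)$.
\item For $n\geq16$, the least volume of a Fano $n$-fold which is not slope stable is $2n$ if $n$ is odd, and $4n$ if $n$ is even.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The lower bound is Theorem \ref{slopemain} (1). For the upper bound, take $X=\F_1\times W_{n-2}$ and $Z=e\times W_{n-2}$ (cf.\ \cite[\S\S4--5]{F15}). Then $\epsilon(Z)=2$, and $p_Z(x)$ is proportional to $1+x$. For $c=2$ we get $\tau_Z=7/6>1=r_Z$, so $X$ is not slope semistable by Proposition \ref{formula}. Its volume is $4n(n-1)$ for even $n$ and $8n(n-1)$ for odd $n$.

(2) A product $\pr^1\times W$ is never slope stable, and its volume is $2n\vol_W(-K_W)$. Among such products, the least volume is attained by $W=W_{n-1}$ and has the stated value. This value is at most $n^2/4$, so Theorem \ref{slopemain} (2) shows that no other manifold does better.
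\end{proof}

\begin{remark}
The manifold $\pr^1\times W'_{n-1}$ has volume $4n$ and a base point free anticanonical system. It is not $K$-stable, since it carries a nontrivial $\C^*$-action. So the bound in Corollary \ref{freeintro} is optimal up to a factor of at most $4$.
\end{remark}

\begin{remark}
A K\"ahler-Einstein Fano manifold is slope semistable \cite{Don,RT}. Hence the fourfold $\F_1\times W_2$, of volume $48<(25/8)^4$, shows that Aubin's conjecture also fails for $n=4$. The examples $\F_1\times W_{n-2}$ show that any correct bound on the volume alone is at most quadratic in $n$. By Theorem \ref{slopemain}, no obstruction coming from slope stability can lower this order.
\end{remark}

\end{document}
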